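\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\supp}{Spt}
\DeclareMathOperator{\id}{Id}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1} (#2).\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of optimal transport maps via a Caccioppoli inequality]{Regularity of optimal transport maps via a Caccioppoli inequality: general cost functions}
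\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49Q22, 35B65}
\keywords{Optimal transportation, $\epsilon$-regularity, Caccioppoli inequality, harmonic approximation}

\begin{abstract}
We give a short, self-contained proof of the $\epsilon$-regularity theorem of Otto, Prod'homme and Ried for optimal transport with a general cost and H\"older continuous densities, including its linear estimate with a constant independent of the cost. The new ingredient is a Caccioppoli inequality, which controls the distance of the displacement from a smooth gradient field by the $L^2$-distance between the potentials. It comes from evaluating the defining inequality of the Kantorovich potential at one well-chosen point, and it reduces harmonic approximation to a mollification. We construct no competitor, and we use neither the Eulerian formulation nor the regularity theory of the Monge--Amp\`ere equation.
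\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of $\epsilon$-regularity for optimal transport with a general cost, in the quantitative form obtained by Otto, Prod'homme and Ried \cite[Theorem 1.1]{OPR21}. Without structural conditions on the cost and on the supports, optimal maps can be discontinuous. They are nevertheless regular outside a closed null set. This was proved by Figalli and Kim \cite{FK10} for the quadratic cost, and by De Philippis and Figalli \cite{DF15} for general costs by way of an $\epsilon$-regularity theorem.

\medskip
The argument in \cite{DF15} rests on the comparison principle and on the regularity theory for the Monge--Amp\`ere equation. The one in \cite{OPR21} follows the variational approach of Goldman and Otto \cite{GO20}, and gives an estimate that is linear in the data. Its core is the harmonic approximation theorem of Goldman, Huesmann and Otto \cite{GHO21}, whose proof was later streamlined by Koch and Otto \cite{KO23}. Both versions select a good sphere, regularize the flux through it, solve a Neumann problem, and turn the solution into a competitor. The recent extension to $p$-costs in \cite{GKT26} follows the same scheme.

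We keep the overall plan of \cite{GO20,OPR21}: an $L^\infty$ bound, a harmonic approximation, and a Campanato iteration. The implementation differs as follows.
\begin{enumerate}[label=$\circ$]
\item In \cite{OPR21}, the harmonic function is determined by a boundary flux. Here it is obtained from a mollification of the Kantorovich potential.
\item In \cite{OPR21}, closeness in energy comes from a competitor and an approximate orthogonality. Here it comes from a Caccioppoli inequality, Lemma~\ref{lem:cacc}.
\item In \cite{OPR21}, the general cost is handled by almost-minimality, which has to be carried over to the Eulerian formulation. Here it produces a single error term in the subgradient inequality for the potential.
\item In \cite{OPR21}, the cost and the densities are renormalized at each step, and a qualitative and a quantitative $L^\infty$ bound are used together. Here we only iterate on an affine map, and one $L^\infty$ bound serves all scales.
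\end{enumerate}

\medskip
Several ideas below have a history. Pairing a Caccioppoli inequality with an $L^2$-approximation by solutions of the linearized equation is the classical route to partial regularity for variational integrals, see Evans \cite{Eva86} and Duzaar and Steffen \cite{DS02}. Using a uniformly convex comparison potential to control a transport map goes back at least to the stability estimate of Ambrosio presented in \cite{Gig11}. Lemma~\ref{lem:cacc} may be viewed as a localized relative of that estimate. Taylor expansion of the marginal condition is the usual way to arrive at the Laplace equation, and was recently used to estimate potentials in \cite{GMS26,GN26}. The proof of the $L^\infty$ bound adapts \cite[Section 2]{OPR21}, the tilting by a matrix exponential is taken from \cite{GO20,OPR21}, and the iteration is set up in the manner of Caffarelli \cite{Caf89}. What is new, to our knowledge, is the Caccioppoli inequality and the resulting proof of harmonic approximation.

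\subsection{Main result}
We work in the setting of \cite{OPR21}. The sets $X,Y\subset\RR^d$ are compact, and the cost satisfies
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item\label{C1} $c\in\CC^2(X\times Y)$;
\item\label{C2} $\nabla_xc(x,\cdot)$ is injective on $Y$ for every $x\in X$;
\item\label{C3} $\nabla_yc(\cdot,y)$ is injective on $X$ for every $y\in Y$;
\item\label{C4} the matrix $\nabla_{xy}c=(\partial_{x_i}\partial_{y_j}c)_{ij}$ is invertible on $X\times Y$.
\end{enumerate}
Given probability densities $\rho_0,\rho_1$ supported in $X$ and $Y$, a coupling $\pi$ between them is \emph{$c$-optimal} if it minimizes $\int c\dd\pi$. Fix $\alpha\in(0,1)$. We denote by $[\,\cdot\,]_{\alpha,R}$ the $\CC^{0,\alpha}$-semi-norm on $B_R$. For $\nabla_{xy}c$, it is taken over all $(x,y)\in X\times Y$ with $x\in B_R$ or $y\in B_R$. For a given radius $R$, we set
\[
\EE:=\frac1{R^{d+2}}\int_{B_{4R}\times\RR^d}|x-y|^2\dd\pi,\qquad
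\HH:=R^{2\alpha}\big([\rho_0]_{\alpha,4R}^2+[\rho_1]_{\alpha,4R}^2+[\nabla_{xy}c]_{\alpha,4R}^2\big).
\]

Balls are open, and matrices carry the operator norm. We write $f\lesssim g$ if $f\le Cg$ with $C=C(d,\alpha)$. In Sections~\ref{sec:Linfty}--\ref{sec:onestep} these constants depend on $d$ only. A hypothesis $f\ll1$ asks that $f$ lie below a positive threshold depending on $d$ and $\alpha$. In $f\ll_c1$, the threshold may also depend on $c$.

\begin{theorem}[{\cite[Theorem 1.1]{OPR21}}]\label{thm:main}
Let \ref{C1}--\ref{C4} hold, let $0$ be an interior point of $X\times Y$, and suppose that $\rho_0(0)=\rho_1(0)=1$ and $\nabla_{xy}c(0,0)=-\II$. Let $\pi$ be a $c$-optimal coupling between $\rho_0$ and $\rho_1$. There is $R_0=R_0(c)>0$ such that, whenever $R\le R_0$ and
\begin{equation}\label{eq:small}
\EE+\HH\ll_c1,
\end{equation}
the set $(B_R\times\RR^d)\cap\supp\pi$ is the graph of a map $T\in\CC^{1,\alpha}(B_R)$, and
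\begin{equation}\label{eq:main}
[\nabla T]_{\alpha,R}^2\lesssim R^{-2\alpha}(\EE+\HH).
\end{equation}
\end{theorem}

As in \cite{OPR21}, the constant in \eqref{eq:main} does not depend on $c$, and no H\"older condition is imposed on $\nabla_{xx}c$ or $\nabla_{yy}c$.

\begin{remark}
Our argument needs a potential, and densities that are pointwise close to a constant. It therefore does not recover the harmonic approximation for rough measures in \cite{GHO21}, nor the additional theorem on almost-minimizers in \cite{OPR21}.
\end{remark}

\subsection{Strategy of the proof}
The only result we take from optimal transport theory is the existence of a Kantorovich potential, see \cite[Theorem 5.10]{Vil09} or \cite[Theorems 1.37 and 1.38]{San15}. For a continuous cost on compact sets and a $c$-optimal $\pi$, there is a real-valued function of the form $u=\sup_{y\in Y}(\lambda(y)-c(\cdot,y))$ such that
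\begin{equation}\label{eq:potential}
u(x')+c(x',y)\ge u(x)+c(x,y)\qquad\text{for all }(x,y)\in\supp\pi,\ x'\in X.
\end{equation}
By \ref{C1}, $u$ is Lipschitz on every ball contained in $X$. Adding two instances of \eqref{eq:potential} gives $c$-monotonicity:
\begin{equation}\label{eq:monotone}
c(x,y)+c(x',y')\le c(x',y)+c(x,y')\qquad\text{for all }(x,y),(x',y')\in\supp\pi.
\end{equation}
Apart from this, we use Rademacher's theorem, Poincar\'e's inequality, and basic facts about harmonic functions.

\subsubsection{$L^\infty$ bound on the displacement}
We measure the distance of $\pi$ from an affine map $\ell$ by the excess
\[
E(x_0,r,\ell):=\frac1{r^{d+2}}\int_{B_r(x_0)\times\RR^d}|y-\ell(x)|^2\dd\pi.
\]
Small excess confines the support to a thin neighborhood of the graph of $\ell$.

\begin{lemma}\label{lem:Linfty}
For $c$ and $\pi$ as in Theorem~\ref{thm:main}, there is $R_0=R_0(c)>0$ such that $B_{4R_0}\subset X\cap Y$ and the following holds. Let $\ell$ be an invertible affine map with $|\nabla\ell|,|\nabla\ell^{-1}|\le2$. Assume that $B_r(x_0)$ and $\ell(B_r(x_0))$ are contained in $B_{4R_0}$, that $\rho_0\ge\frac12$ on $B_r(x_0)$, and that $E(x_0,r,\ell)\ll_c1$. Then every $(x,y)\in\supp\pi$ with $x\in B_{r/2}(x_0)$ or $y\in\ell(B_{r/2}(x_0))$ satisfies
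\[
|y-\ell(x)|\le10^{-3}r.
\]
\end{lemma}

This is the only place where a dependence on $c$ enters. It affects $R_0$ and the smallness threshold, but not the constant in \eqref{eq:main}.

\subsubsection{The Caccioppoli inequality}
After an affine change of coordinates, each scale will have the following form, in which the cost no longer appears.

\begin{definition}\label{def:flat}
Let $0\le\delta\le\epsilon\le\frac12$. Let $\pi$ be any finite measure on $\RR^d\times\RR^d$ whose marginals have densities $\rho_0,\rho_1$, and let $u:B_7\to\RR$ be Lipschitz. We call $(\pi,u)$ \emph{$(\epsilon,\delta)$-flat} if
\begin{enumerate}[label=\textbf{(F\arabic*)}]
\item\label{F1} $|x-y|\le\frac12$ for all $(x,y)\in\supp\pi$ with $x\in B_7$ or $y\in B_7$;
\item\label{F2} $\int_{B_7\times\RR^d}|x-y|^2\dd\pi\le\epsilon^2$;
\item\label{F3} $|\rho_0-1|\le\delta$ and $|\rho_1-1|\le\delta$ on $B_7$;
\item\label{F4} $u(x')\ge u(x)+y\cdot(x'-x)-\delta|x'-x|$ whenever $(x,y)\in\supp\pi$ and $x,x'\in B_7$.
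\end{enumerate}
In this situation we write $\phi:=u-\frac12|\cdot|^2$.
\end{definition}

The idea is easiest to see for $\delta=0$. The choice $x'=y$ in \ref{F4} gives $\frac12|x-y|^2\le\phi(y)-\phi(x)$. Multiply this by a cut-off function $\chi(y)$ and integrate. The two marginals agree on $B_7$, so $(\chi\phi)(y)$ and $(\chi\phi)(x)$ have the same integral, and hence
\[
\frac12\int\chi(y)|x-y|^2\dd\pi\le\int\big(\chi(x)-\chi(y)\big)\phi(x)\dd\pi\lesssim\epsilon\|\phi\|_{L^2}.
\]
Thus the potential controls the transport energy. The same computation can be done relative to any small smooth function.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $(\pi,u)$ be $(\epsilon,\delta)$-flat, and let $h\in\CC^2(\RR^d)$ satisfy $|\nabla h|\le\epsilon$ and $|\nabla^2h|\le\epsilon$. Then
\begin{equation}\label{eq:cacc}
\int_{B_1\times\RR^d}|y-x-\nabla h(x)|^2\dd\pi\lesssim\epsilon\,\|\phi-h\|_{L^2(B_4)}+\delta^2.
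\end{equation}
\end{lemma}

\subsubsection{Harmonic approximation}
By \eqref{eq:cacc}, it suffices to approximate $\phi$, rather than its gradient, by a harmonic function. This is easy, because the marginal condition makes $\Delta\phi$ small in the sense of distributions.

\begin{proposition}\label{prop:harmonic}
Let $0<\tau\ll1$, and let $(\pi,u)$ be $(\epsilon,\delta)$-flat with $\epsilon\le\tau^{d+3}$ and $\delta\le\tau^{d+3}\epsilon$. Then there is a harmonic function $h$ on $B_4$ such that
\[
\|h\|_{\CC^3(B_4)}\lesssim\epsilon\qquad\text{and}\qquad\int_{B_1\times\RR^d}|y-x-\nabla h(x)|^2\dd\pi\lesssim\tau\epsilon^2.
\]
\end{proposition}

\subsubsection{One-step improvement and Campanato iteration}
We return to the setting of Theorem~\ref{thm:main}, with $R_0$ from Lemma~\ref{lem:Linfty}, $R\le R_0$ and $\HH\ll1$. In particular,
\begin{equation}\label{eq:crude}
\tfrac12\le\rho_0,\rho_1\le2\ \text{ on }B_{4R},\qquad|\nabla_{xy}c+\II|\le\tfrac1{10}\ \text{ on }B_{4R}\times B_{4R}.
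\end{equation}
Fix $(x_0,y_0)\in(B_R\times B_{2R})\cap\supp\pi$ and put $M:=-\nabla_{xy}c(x_0,y_0)$. We call an affine map $\ell$ \emph{compatible} if
\begin{equation}\label{eq:compatible}
M\nabla\ell\ \text{ is symmetric}\qquad\text{and}\qquad\det\nabla\ell=\frac{\rho_0(x_0)}{\rho_1(y_0)}.
\end{equation}
These are the equations that we expect $\nabla T(x_0)$ to satisfy. They do not involve the scale, so nothing has to be renormalized during the iteration.

\begin{proposition}\label{prop:onestep}
There are $\theta,\eta\in(0,1)$, depending only on $d$ and $\alpha$, with the following property. Let $0<r\le R$ and $0\le\epsilon\ll_c1$. Suppose that $\ell$ is compatible, that
\begin{equation}\label{eq:range}
|\nabla\ell-\II|\le\tfrac1{10},\qquad|\ell(x_0)|\le2R,
\end{equation}
and that
\begin{equation}\label{eq:hyp}
E(x_0,r,\ell)\le\epsilon^2,\qquad(r/R)^\alpha\,\HH^{\frac12}\le\eta\epsilon.
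\end{equation}
Then there is a compatible $\ell'$ with
\begin{equation}\label{eq:improve}
E(x_0,\theta r,\ell')\le\theta^{2\alpha}\epsilon^2,\qquad|\nabla\ell'-\nabla\ell|+\frac1r|\ell'(x_0)-\ell(x_0)|\lesssim\epsilon.
\end{equation}
\end{proposition}

Sections~\ref{sec:Linfty}--\ref{sec:onestep} prove these four statements in order. In Section~\ref{sec:main} we iterate the last one and obtain Theorem~\ref{thm:main}.

\section{An \texorpdfstring{$L^\infty$}{L-infinity} bound on the displacement}\label{sec:Linfty}

\begin{proof}[Proof of Lemma~\ref{lem:Linfty}]
Let $L\ge1$ bound $|\nabla_{xx}c|$, $|\nabla_{xy}c|$ and $|\nabla_{yy}c|$ on $X\times Y$. Choose $R_0$ so that $B_{5R_0}\subset X\cap Y$ and $|\nabla_{xy}c+\II|\le\frac12$ on $B_{5R_0}\times B_{5R_0}$.

\step{1}{Quantitative injectivity}
We claim that there is $\kappa=\kappa(c)\in(0,\frac12]$ such that
\begin{align}
|\nabla_xc(x,\bar y)-\nabla_xc(x,y)|&\ge\kappa|\bar y-y|&&\text{for }x,\bar y\in B_{4R_0},\ y\in Y,\label{eq:inj-y}\\
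|\nabla_yc(\bar x,y)-\nabla_yc(x,y)|&\ge\kappa|\bar x-x|&&\text{for }\bar x,y\in B_{4R_0},\ x\in X.\label{eq:inj-x}
\end{align}
Indeed, for $y\in B_{5R_0}$, integrating $\nabla_{xy}c$ along the segment from $y$ to $\bar y$ gives \eqref{eq:inj-y} with $\kappa=\frac12$. On the compact set where $x,\bar y\in\overline B_{4R_0}$ and $y\in Y\setminus B_{5R_0}$, the quotient $|\nabla_xc(x,\bar y)-\nabla_xc(x,y)|/|\bar y-y|$ is continuous, and it is positive by \ref{C2}. This proves \eqref{eq:inj-y}, and \eqref{eq:inj-x} follows in the same way from \ref{C3}.

\step{2}{Points of the support near the graph of $\ell$}
Let $s:=10^{-5}\kappa r/L$, so that $s\le r/16$. We claim that for every $z\in B_{3r/4}(x_0)$ there is
\begin{equation}\label{eq:good}
(x',y')\in\supp\pi\quad\text{with}\quad|x'-z|\le s\quad\text{and}\quad|y'-\ell(z)|\le s.
\end{equation}
Otherwise, every $(x',y')\in\supp\pi$ with $x'\in B_{s/4}(z)$ would satisfy $|y'-\ell(x')|\ge s/2$. Since $\rho_0\ge\frac12$, this would give $E(x_0,r,\ell)\gtrsim(s/r)^{d+2}$, which is excluded by $E(x_0,r,\ell)\ll_c1$.

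Note that \eqref{eq:good} implies $x',\ell^{-1}(y')\in B_r(x_0)$, and hence $x',y'\in B_{4R_0}$.

\step{3}{Conclusion by monotonicity}
Let $(x,y)\in\supp\pi$ with $x\in B_{r/2}(x_0)$, and set $p:=\nabla_xc(x,\ell(x))-\nabla_xc(x,y)$. If $p\ne0$, take $(x',y')$ as in \eqref{eq:good} for $z=x+2sp/|p|$. Then
\[
p\cdot(x'-x)\ge s|p|,\qquad|x'-x|\le3s,\qquad|y'-\ell(x)|\le5s.
\]
By \eqref{eq:monotone} and Taylor's formula in the first variable,
\begin{align*}
0&\le\big(c(x',y)-c(x,y)\big)-\big(c(x',y')-c(x,y')\big)\\
&\le\big(\nabla_xc(x,y)-\nabla_xc(x,y')\big)\cdot(x'-x)+L|x'-x|^2\\
&\le-p\cdot(x'-x)+L\big(|y'-\ell(x)|+|x'-x|\big)|x'-x|\ \le\ -s|p|+24Ls^2.
\end{align*}
Hence $|p|\le24Ls$, and \eqref{eq:inj-y} yields $|y-\ell(x)|\le24Ls/\kappa$.

If instead $y\in\ell(B_{r/2}(x_0))$, we exchange the roles of the two variables. That is, we set $q:=\nabla_yc(\ell^{-1}(y),y)-\nabla_yc(x,y)$ and, if $q\neq0$, use \eqref{eq:good} for $z=\ell^{-1}(y+2sq/|q|)\in B_{3r/4}(x_0)$. The same computation and \eqref{eq:inj-x} give $|x-\ell^{-1}(y)|\le24Ls/\kappa$. In both cases, $|y-\ell(x)|\le48Ls/\kappa\le10^{-3}r$.
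\end{proof}

\section{The Caccioppoli inequality}\label{sec:cacc}

\begin{proof}[Proof of Lemma~\ref{lem:cacc}]
Let $U:=\frac12|\cdot|^2+h$ and $w:=u-U=\phi-h$. Since $\frac12\II\le\nabla^2U\le\frac32\II$, the map $\nabla U$ is a $\CC^1$-diffeomorphism of $\RR^d$. Throughout the proof,
\[
z=z(y):=(\nabla U)^{-1}(y),\qquad\text{so that}\qquad|z-y|=|\nabla h(z)|\le\epsilon\le\tfrac12.
\]

\step{1}{A pointwise inequality}
Let $(x,y)\in\supp\pi$ with $x\in B_3$ or $z\in B_3$. By \ref{F1} we have $|x-z|\le1$, so both $x$ and $z$ lie in $B_4$. Condition \ref{F4} with $x'=z$, and the uniform convexity of $U$ together with $\nabla U(z)=y$, give
\begin{align*}
u(z)&\ge u(x)+y\cdot(z-x)-\delta|x-z|,\\
U(x)&\ge U(z)+y\cdot(x-z)+\tfrac14|x-z|^2.
\end{align*}
Adding the two and using $\delta|x-z|\le\frac18|x-z|^2+2\delta^2$, we obtain
\begin{equation}\label{eq:pointwise}
\tfrac18|x-z|^2\le w(z)-w(x)+2\delta^2.
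\end{equation}

\step{2}{Integration against a cut-off function}
Fix $\chi\in\CC_c^\infty(B_3)$ with $0\le\chi\le1$ and $\chi=1$ on $B_2$. We multiply \eqref{eq:pointwise} by $\chi(z)$ and integrate. By Step 1, only pairs with $x,z\in B_4$ contribute to the integrals in
\begin{equation}\label{eq:integrated}
\int\chi(z)|x-z|^2\dd\pi\lesssim\Big|\int\big((\chi w)(z)-(\chi w)(x)\big)\dd\pi\Big|+\int|\chi(x)-\chi(z)|\,|w(x)|\dd\pi+\delta^2.
\end{equation}
Under $\pi$, the variable $x$ has density $\rho_0$, and $z$ has density $\widetilde\rho_1:=(\rho_1\circ\nabla U)\det\nabla^2U$. By \ref{F3} and $\delta\le\epsilon$, we have $|\widetilde\rho_1-\rho_0|\lesssim\epsilon$ on $B_3$. The first term on the right-hand side is therefore
\[
\Big|\int\chi w\,(\widetilde\rho_1-\rho_0)\Big|\lesssim\epsilon\|w\|_{L^2(B_4)}.
\]
For the second term we use $|\chi(x)-\chi(z)|\lesssim|x-y|+\epsilon$. By the Cauchy--Schwarz inequality, \ref{F2} and \ref{F3}, this term is also $\lesssim\epsilon\|w\|_{L^2(B_4)}$.

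Finally, if $(x,y)\in\supp\pi$ and $x\in B_1$, then $\chi(z)=1$ and
\[
|y-x-\nabla h(x)|=|\nabla U(z)-\nabla U(x)|\le\tfrac32|x-z|.
\]
Hence \eqref{eq:integrated} implies \eqref{eq:cacc}.
\end{proof}

\section{Harmonic approximation}\label{sec:harmonic}

\begin{proof}[Proof of Proposition~\ref{prop:harmonic}]
Adding a constant to $u$, we may assume that $\int_{B_7}\phi=0$.

\step{1}{The potential is almost harmonic}
If $(x,y)\in\supp\pi$ and $u$ is differentiable at $x\in B_7$, then \ref{F4} implies $|\nabla u(x)-y|\le\delta$. By Rademacher's theorem and the absolute continuity of the first marginal,
\begin{equation}\label{eq:gradient}
|\nabla\phi(x)-(y-x)|\le\delta\qquad\text{for $\pi$-a.e. }(x,y)\in B_7\times\RR^d.
\end{equation}
Together with \ref{F2}, \ref{F3} and Poincar\'e's inequality, this gives
\begin{equation}\label{eq:H1}
\|\phi\|_{L^2(B_7)}+\|\nabla\phi\|_{L^2(B_7)}\lesssim\epsilon.
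\end{equation}
We claim that
\begin{equation}\label{eq:weak}
\Big|\int\nabla\zeta\cdot\nabla\phi\Big|\lesssim(\epsilon^2+\delta)\|\zeta\|_{\CC^2}\qquad\text{for all }\zeta\in\CC_c^\infty(B_6).
\end{equation}
Indeed, since $\pi$ has marginals $\rho_0$ and $\rho_1$,
\begin{align*}
\int\nabla\zeta\cdot\nabla\phi={}&\int\zeta\,(\rho_1-\rho_0)+\int\nabla\zeta\cdot\nabla\phi\,(1-\rho_0)+\int\nabla\zeta(x)\cdot\big(\nabla\phi(x)-(y-x)\big)\dd\pi\\
&-\int\big(\zeta(y)-\zeta(x)-\nabla\zeta(x)\cdot(y-x)\big)\dd\pi.
\end{align*}
The first three terms are $\lesssim\delta\|\zeta\|_{\CC^1}$ in absolute value, by \ref{F3}, \eqref{eq:H1} and \eqref{eq:gradient}. By \ref{F1}, the last integrand vanishes on $\supp\pi$ unless $x\in B_7$. Taylor's formula and \ref{F2} thus bound the last term by $\epsilon^2\|\zeta\|_{\CC^2}$.

\step{2}{Construction of $h$}
Let $\phi_\tau:=\phi*m_\tau$, where $m_\tau$ is a standard mollifier supported in $B_\tau$. By \eqref{eq:H1}, and by \eqref{eq:weak} with $\zeta=m_\tau(x-\cdot)$ for $x\in B_5$,
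\[
\|\phi-\phi_\tau\|_{L^2(B_5)}\lesssim\tau\epsilon,\qquad\sup_{B_5}|\Delta\phi_\tau|\lesssim\tau^{-d-2}(\epsilon^2+\delta)\lesssim\tau\epsilon.
\]
Let $h_0$ be the harmonic function on $B_5$ that equals $\phi_\tau$ on $\partial B_5$. The maximum principle gives $|\phi_\tau-h_0|\lesssim\tau\epsilon$ on $B_5$, so that
\begin{equation}\label{eq:L2close}
\|\phi-h_0\|_{L^2(B_5)}\lesssim\tau\epsilon.
\end{equation}
In particular, $\|h_0\|_{L^2(B_5)}\lesssim\epsilon$ by \eqref{eq:H1}. Let $h$ be the product of $h_0$ with a fixed function in $\CC_c^\infty(B_5)$ that equals $1$ on $B_4$. Then $h$ is harmonic on $B_4$, and the interior estimates for harmonic functions give $\|h\|_{\CC^3(\RR^d)}\le C\epsilon$ with $C=C(d)\ge1$.

\step{3}{Conclusion}
Since $\tau\ll1$, we have $C\epsilon\le\frac12$, and $(\pi,u)$ is also $(C\epsilon,\delta)$-flat. Lemma~\ref{lem:cacc} and \eqref{eq:L2close} yield
\[
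\int_{B_1\times\RR^d}|y-x-\nabla h(x)|^2\dd\pi\lesssim\tau\epsilon^2+\delta^2\lesssim\tau\epsilon^2.\qedhere
\]
\end{proof}

\section{One-step improvement}\label{sec:onestep}

\begin{proof}[Proof of Proposition~\ref{prop:onestep}]
The number $\theta\le\frac1{60}$ will be chosen at the end, and no implicit constant in $\lesssim$ depends on it. We set $\tau:=\theta^{d+4}$ and $\eta:=\tau^{d+3}$.

\step{1}{Change of coordinates}
Let $A:=\nabla\ell$ and $b:=\ell(x_0)$. By \eqref{eq:crude}, \eqref{eq:compatible} and \eqref{eq:range}, the matrix $MA$ is symmetric and $|MA-\II|\le\frac14$. We may thus define the symmetric matrix $P:=(MA)^{-\frac12}$, and we have $|A^{\pm1}|,|P^{\pm1}|\le2$. With $t:=r/30$, we introduce coordinates $(\wh x,\wh y)$ by
\[
x=\Psi(\wh x):=x_0+tP\wh x,\qquad y=\ell(\Psi(\wh y))=b+tAP\wh y.
\]
Note that $\Psi(B_7)\subset B_{r/2}(x_0)$ and $\Psi(B_8)\subset B_r(x_0)$. Since $PMAP=\II$, we also have
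\begin{equation}\label{eq:identities}
y-\ell(x)=tAP(\wh y-\wh x),\qquad(x'-x)\cdot M(y-b)=t^2\,(\wh x'-\wh x)\cdot\wh y.
\end{equation}
Let $\wh\pi$ be the image of $\pi$ under $(x,y)\mapsto(\wh x,\wh y)$, divided by $\rho_0(x_0)\,t^d\det P$. By the determinant condition in \eqref{eq:compatible}, its marginals have the densities
\[
\wh\rho_0(\wh x)=\frac{\rho_0(x)}{\rho_0(x_0)},\qquad\wh\rho_1(\wh y)=\frac{\rho_1(y)}{\rho_1(y_0)}.
\]
Finally, with $u$ from \eqref{eq:potential}, we define the Lipschitz function $\wh u(\wh x):=t^{-2}\big(u(x)+c(x,b)\big)$ on $B_7$.

\step{2}{Flatness}
We claim that $(\wh\pi,\wh u)$ is $(C\epsilon,C\eta\epsilon)$-flat for some $C=C(d)\ge1$.

Indeed, by \eqref{eq:range}, the convex set $Q:=B_r(x_0)\times\ell(B_r(x_0))$ lies in $B_{4R}\times B_{4R}$. As $\epsilon\ll_c1$, Lemma~\ref{lem:Linfty} applies. By \eqref{eq:identities} we have $|\wh y-\wh x|\le120\,r^{-1}|y-\ell(x)|$, so that \ref{F1} follows from that lemma, and \ref{F2} from \eqref{eq:hyp}.

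By \ref{F1}, the set $Q$ contains every $(x,y)\in\supp\pi$ with $\wh x\in B_7$, and in particular it contains $(x_0,y_0)$. Its diameter is $\lesssim r$, so \eqref{eq:hyp} gives
\begin{equation}\label{eq:osc}
|\rho_0(x)-\rho_0(x_0)|+|\rho_1(y)-\rho_1(y_0)|+|\nabla_{xy}c(x,y)+M|\lesssim\eta\epsilon\qquad\text{on }Q.
\end{equation}
In view of \eqref{eq:crude}, this implies \ref{F3}.

For \ref{F4}, let $(x,y)\in\supp\pi$ and $\wh x,\wh x'\in B_7$. By \eqref{eq:potential} and \eqref{eq:osc},
\begin{align*}
t^2\big(\wh u(\wh x')-\wh u(\wh x)\big)&\ge c(x,y)-c(x',y)+c(x',b)-c(x,b)\\
&=-\int_0^1\!\!\int_0^1(x'-x)\cdot\nabla_{xy}c\big(x+\sigma(x'-x),\,b+\sigma'(y-b)\big)(y-b)\dd\sigma\dd\sigma'\\
&\ge(x'-x)\cdot M(y-b)-C\eta\epsilon\,|x'-x|\,|y-b|.
\end{align*}
Since $|x'-x|\,|y-b|\lesssim t^2|\wh x'-\wh x|$, the second identity in \eqref{eq:identities} turns this into \ref{F4}.

\step{3}{Definition of $\ell'$}
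We may assume that $C\epsilon\le\eta$, and in particular that $\epsilon\le\theta$. For $\theta\ll1$, Proposition~\ref{prop:harmonic} then applies to $(\wh\pi,\wh u)$ and provides a harmonic function $h$. The matrix $H:=\nabla^2h(0)$ is symmetric and trace-free, and $|H|+|\nabla h(0)|\lesssim\epsilon$. We define
\[
\wh\ell(\wh x):=\nabla h(0)+\ee^H\wh x,\qquad\ell':=\ell\circ\Psi\circ\wh\ell\circ\Psi^{-1}.
\]
Then $\nabla\ell'=AP\ee^HP^{-1}$ and $\ell'(x_0)=b+tAP\nabla h(0)$, which gives the second estimate in \eqref{eq:improve}. Moreover, $M\nabla\ell'=P^{-1}\ee^HP^{-1}$ is symmetric and $\det\nabla\ell'=\det A$. Hence $\ell'$ is compatible.

\step{4}{Decay of the excess}
We have $y-\ell'(x)=tAP\big(\wh y-\wh\ell(\wh x)\big)$ and $\Psi^{-1}(B_{\theta r}(x_0))\subset B_{60\theta}\subset B_1$. On $B_{60\theta}$, Taylor's formula and $|\ee^H-\II-H|\lesssim\epsilon^2$ give
\[
|\wh x+\nabla h(\wh x)-\wh\ell(\wh x)|\lesssim\epsilon\theta^2+\epsilon^2\theta\lesssim\epsilon\theta^2.
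\]
Therefore, by Proposition~\ref{prop:harmonic},
\[
E(x_0,\theta r,\ell')\lesssim\frac1{\theta^{d+2}}\int_{B_{60\theta}\times\RR^d}|\wh y-\wh\ell(\wh x)|^2\dd\wh\pi\lesssim\frac{\tau\epsilon^2+\theta^{d+4}\epsilon^2}{\theta^{d+2}}=2\theta^2\epsilon^2.
\]
Since $\alpha<1$, we can fix $\theta=\theta(d,\alpha)$ so small that the first estimate in \eqref{eq:improve} follows.
\end{proof}

\section{Proof of \texorpdfstring{$\epsilon$}{epsilon}-regularity}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_0$ be as in Lemma~\ref{lem:Linfty}, and $\theta,\eta$ as in Proposition~\ref{prop:onestep}. Let $R\le R_0$ satisfy \eqref{eq:small}. In the first three steps we fix $x_0\in B_R$.

\step{1}{The first affine map}
Since $\rho_0\ge\frac12$ near $x_0$ and $\supp\pi$ is compact, there is $y_0$ with $(x_0,y_0)\in\supp\pi$. As $E(x_0,R,\id)\le\EE\ll_c1$, Lemma~\ref{lem:Linfty} shows that $y_0\in B_{2R}$. With $M=-\nabla_{xy}c(x_0,y_0)$, the map
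\[
\ell_0(x):=x_0+\Big(\frac{\rho_0(x_0)}{\rho_1(y_0)}\det M\Big)^{\frac1d}M^{-1}(x-x_0)
\]
is compatible. The normalizations at the origin give $|\nabla\ell_0-\II|\lesssim\HH^{\frac12}$, and hence $E(x_0,R,\ell_0)\lesssim\EE+\HH$. Consequently, if $C_0=C_0(d,\alpha)$ is large enough and
\[
\epsilon_0:=C_0(\EE+\HH)^{\frac12},
\]
then $E(x_0,R,\ell_0)\le\epsilon_0^2$ and $\HH^{\frac12}\le\eta\epsilon_0$. By \eqref{eq:small}, we have $\epsilon_0\ll_c1$.

\step{2}{Iteration}
Let $r_k:=\theta^kR$ and $\epsilon_k:=\theta^{k\alpha}\epsilon_0$. We claim that there are compatible maps $\ell_k$, all satisfying \eqref{eq:range}, such that for every $k\ge0$
\begin{equation}\label{eq:iteration}
E(x_0,r_k,\ell_k)\le\epsilon_k^2,\qquad|\nabla\ell_{k+1}-\nabla\ell_k|+\frac1{r_k}|\ell_{k+1}(x_0)-\ell_k(x_0)|\lesssim\epsilon_k.
\end{equation}
Indeed, suppose that $\ell_0,\dots,\ell_k$ have been constructed. Summing the increments, we obtain
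\begin{equation}\label{eq:sum}
|\nabla\ell_k-\II|+\frac1R|\ell_k(x_0)-x_0|\lesssim\HH^{\frac12}+\sum_{j<k}\epsilon_j\lesssim\epsilon_0,
\end{equation}
with a constant independent of $k$. Hence $\ell_k$ satisfies \eqref{eq:range}. Since also $(r_k/R)^\alpha\HH^{\frac12}\le\eta\epsilon_k$, Proposition~\ref{prop:onestep} with $r=r_k$ and $\epsilon=\epsilon_k$ produces $\ell_{k+1}$.

\step{3}{The map $T$}
By \eqref{eq:iteration}, the maps $\ell_k$ converge to an affine map $\ell_{x_0}$, and $|\ell_k-\ell_{x_0}|\lesssim\epsilon_kr_k$ on $B_{r_k}(x_0)$. Choosing $k$ with $r_{k+1}<r\le r_k$, we deduce from \eqref{eq:iteration} and \eqref{eq:sum} that
\begin{equation}\label{eq:campanato}
E(x_0,r,\ell_{x_0})\lesssim(r/R)^{2\alpha}\epsilon_0^2\quad\text{for all }0<r\le R,\qquad|\nabla\ell_{x_0}-\II|\lesssim\epsilon_0.
\end{equation}
Moreover, Lemma~\ref{lem:Linfty} applies to $\ell_k$ on $B_{r_k}(x_0)$. It shows that any $y$ with $(x_0,y)\in\supp\pi$ satisfies $|y-\ell_k(x_0)|\le r_k$ for all $k$, so that $y=\ell_{x_0}(x_0)$. Thus $(B_R\times\RR^d)\cap\supp\pi$ is the graph of the map $T(x_0):=\ell_{x_0}(x_0)$.

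\step{4}{H\"older continuity of $\nabla T$}
We conclude with Campanato's argument \cite{Cam64}. Let $x_0,x_1\in B_R$ with $0<r:=|x_0-x_1|\le R/2$. Since $B_r(x_0)\subset B_{2r}(x_1)$ and $\rho_0\ge\frac12$ there, \eqref{eq:campanato} gives
\[
\frac1{r^{d+2}}\int_{B_r(x_0)}|\ell_{x_0}-\ell_{x_1}|^2\dd x\lesssim E(x_0,r,\ell_{x_0})+E(x_1,2r,\ell_{x_1})\lesssim(r/R)^{2\alpha}\epsilon_0^2.
\]
By scaling and the equivalence of norms on the space of affine maps, it follows that
\[
|\nabla\ell_{x_0}-\nabla\ell_{x_1}|+\frac1r\big|T(x_1)-T(x_0)-\nabla\ell_{x_0}(x_1-x_0)\big|\lesssim(r/R)^\alpha\epsilon_0.
\]
Hence $T$ is differentiable with $\nabla T(x_0)=\nabla\ell_{x_0}$, and
\[
|\nabla T(x_0)-\nabla T(x_1)|\lesssim R^{-\alpha}\epsilon_0\,|x_0-x_1|^\alpha
\]
for $|x_0-x_1|\le R/2$. For $|x_0-x_1|>R/2$, the same bound follows from the second estimate in \eqref{eq:campanato}. By the definition of $\epsilon_0$, this is \eqref{eq:main}.
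\end{proof}

\end{document}
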